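\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Zeta values at stretched exponential scales]{Values of the Riemann zeta function at stretched exponential scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} Let $\sigma>1/2$. A local form of the Bohr--Jessen limit theorem is proved for $\log\zeta(\sigma+it)$, $T\le t\le 2T$, at all scales down to $\exp(-(\log T)^c)$, where $c=c(\sigma)>0$. Earlier results reach only a negative power of $\log T$. Consequently, if $1/2<\sigma\le1$, then for almost every complex number $a$ there are arbitrarily large $t$ with $|\zeta(\sigma+it)-a|<\exp(-(\log t)^c)$. The proof is unconditional, and rests on a Kakeya-type estimate for families of analytic curves with an unbounded number of parameters. \end{abstract}
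\maketitle

\section{Introduction}
Let $\sigma>1/2$, let $\mathbb P_T$ be normalised Lebesgue measure on $[T,2T]$, and let
\[ \log\zeta(s,X)=\sum_p\sum_{l\ge1}\frac{X_p^l}{l\,p^{ls}}, \]
where the $X_p$ are independent and uniformly distributed on the unit circle. Bohr and Courant \cite{BC} proved that the curve $t\mapsto\zeta(\sigma+it)$ is dense in $\mathbb C$ when $\sigma\le1$. By the theorem of Bohr and Jessen \cite{BJ}, the law of $\log\zeta(\sigma+it)$ under $\mathbb P_T$ converges to that of $\log\zeta(\sigma,X)$. The limit has a continuous density $\varrho_\sigma$, which is everywhere positive when $\sigma\le1$ \cite{JW,BorJ}.

The quantitative problem is to find the scales at which these theorems already hold at height $T$. Voronin \cite{voronin} gave an effective denseness theorem. Improving on Harman and Matsumoto \cite{HM}, Lamzouri, Lester and Radziwi\l\l{} \cite[Theorem~1.1]{LLR} showed that the discrepancy between the two laws, over axis-parallel rectangles, is $O((\log T)^{-\sigma})$ for $\sigma<1$ and $O(\log\log T/\log T)$ for $\sigma=1$. They remark that this appears to be the limit of their method. None of these results gives information at scales smaller than a fixed power of $1/\log T$. The underlying obstacle is that at most about $\log T$ of the phases $p^{it}$ can be prescribed at once, and the remaining primes contribute a power of $1/\log T$. The following theorem passes this barrier.

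\begin{theorem}\label{dense} Let $1/2<\sigma\le1$. There exists $c=c(\sigma)>0$ such that, for almost every $a\in\mathbb C$, the inequality
\begin{equation}\label{approx} |\zeta(\sigma+it)-a|<\exp\left(-(\log t)^c\right) \end{equation}
has arbitrarily large solutions $t$. Moreover, in any fixed disc, the set of $a$ for which \eqref{approx} has no solution in $[T,2T]$ has area $o(1)$ as $T\to\infty$. \end{theorem}

Thus most targets are approximated to within $\varepsilon$ by height $\exp((\log 1/\varepsilon)^{C})$, in place of the height $\exp(\varepsilon^{-C})$ supplied by \cite{LLR}. Theorem~\ref{dense} is a consequence of a local limit theorem.

\begin{theorem}\label{local} Let $\sigma>1/2$. There exists $c=c(\sigma)>0$ such that if $\delta=\delta(T)\to0$ and $\delta\ge\exp(-(\log T)^c)$, then
\[ \lim_{T\to\infty}\int_{\mathbb C}\left|\frac{\mathbb P_T\left(|\log\zeta(\sigma+it)-a|<\delta\right)}{\pi\delta^2}-\varrho_\sigma(a)\right|\,da=0, \]
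where $da$ is area measure. \end{theorem}

The convergence is in $L^1$ and no rate is claimed. In particular the discrepancy bound itself is not improved, and nothing is asserted about an individual $a$.

The proof treats $\{\log\zeta(\sigma+it)\}$ as a union of short analytic arcs. Arithmetic is used to show that there are many different arcs, and geometry then forces their union to be evenly spread. To state the geometric result, write
\[ \|g\|_{z,r}=\max_{|w-z|\le r}|g(w)|, \]
and let $\mathcal H$ be the space of holomorphic functions on $\{|z|<4\}$ which are bounded by $1$ and real on the real axis. A Borel function $h$ on $\mathbb R^2$ will be called a \emph{test function of frequency $\lambda$} if $|h|\le1$ and each $h(x,\cdot)$ is continuous with Fourier support in $\{\lambda/2\le|\xi|\le2\lambda\}$.

\begin{theorem}\label{curves} There is an absolute constant $A\ge1$ such that the following holds for all sufficiently large integers $b$. Let $\nu$ be a Borel measure on $\mathcal H$ of mass at most $1$, with
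\begin{equation}\label{entropy} \nu\left\{g:\|g-g_0\|_{x,b^{-A}}\le2^{-b/3}\right\}\le2^{-10b} \end{equation}
for all $g_0\in\mathcal H$ and $x\in[0,1]$. Then for any test function $h$ of frequency $2^b$,
\[ \int\sup_w\left|\int_0^1h(x,g(x))w(x)\,dx\right|d\nu(g)\le b^{-2}, \]
where the supremum is over $1$-Lipschitz functions $w$ with $|w|\le1$. \end{theorem}

For families with a fixed number of parameters, estimates of this kind go back to Wolff \cite{wolff}; see \cite{harris,GGW,zahl,CGY}. Their constants depend on the number of parameters, and the zeta function requires about $b/\log b$ of them. As in Guth, Iosevich, Ou and Wang \cite{GIOW} and Harris \cite{harris}, a part of the measure carrying too many tangencies is discarded at a small cost in $L^1$, and the rest is handled by a decoupling-type inequality. Here that inequality is the local smoothing estimate of Chen, Guo and Yang \cite{CGY}. The new step is the removal of tangencies of unbounded order. It uses an auxiliary polynomial on a space of jets, an idea taken from Ellenberg, Solymosi and Zahl \cite{ESZ} and Zahl \cite{zahl}, followed by a counting argument of Loomis--Whitney type.

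\section{Proof of Theorem~\ref{curves}}

Throughout this section $C$ denotes an absolute constant, and $|E|$ is the Lebesgue measure of a set $E\subseteq\mathbb R$. Vectors and arrays carry the Euclidean norm. All exceptional sets constructed below are Borel.

\begin{definition}\label{defn} A polynomial $G$ has \emph{order $k$ at $t$ on $[r',r'']$, with tolerance $L$}, if
\[ L^{-1}r^k\le\|G\|_{t,r}\le Lr^k,\qquad r'\le r\le r''. \]
Given linear coordinates $c_0,\dots,c_M$ on the real polynomials of degree at most $M$, and positive numbers $s_0,\dots,s_M$, the \emph{shifted grids} with sides $s_p$ are the $M+2$ partitions into boxes obtained by translating the standard grid with these sides by $\frac i{M+2}(s_0,\dots,s_M)$, $0\le i\le M+1$. \end{definition}

If $|c_p(\widetilde F-F)|<s_p/(M+2)$ for all $p$, then $F$ and $\widetilde F$ share a box in one of the shifted grids, since each coordinate separates them in at most one grid.

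\begin{lemma}\label{slow} Let $P$ be a vector-valued complex polynomial of degree at most $N$, and let $0<r\le1/2$. Then $\|P\|_{t,r}\le3|P(t)|$ for all $t\in[0,1]$ outside a set of measure at most $CNr\log(1/r)$. \end{lemma}
\begin{proof} Assume $P\ne0$. For a uniformly random complex unit vector $\vartheta$, the function $\log|P(z)|$ differs from $\mathbb E\log|\langle P(z),\vartheta\rangle|$ by a constant. Hence
\[ \log\frac{\|P\|_{t,r}}{|P(t)|}\le\mathbb E\sum_w\log\left(1+\frac r{|t-w|}\right), \]
where $w$ runs over the zeros of $\langle P,\vartheta\rangle$. The integral of the right-hand side over $[0,1]$ is at most $CNr\log(1/r)$, and Markov's inequality applies. \end{proof}

The next lemma uses the Wronskian factorisation of P\'olya \cite{polya}. The corresponding bound on the number of zeros is due to Voorhoeve and van der Poorten \cite{VP}.

\begin{lemma}\label{wronski} Let $U$ be a space of complex polynomials of degree at most $M$, of dimension $n\ge1$. There is a set $Z\subseteq\mathbb C$ with at most $n^2M$ points such that if $0<r_0<r$ and $\dist(t,Z)\ge2nMr$, then
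\[ \|u\|_{t,r}\le(257nr/r_0)^n\|u\|_{t,r_0},\qquad u\in U. \] \end{lemma}
\begin{proof} Take a basis $u_1,\dots,u_n$, let $W_i=W(u_1,\dots,u_i)$ be the Wronskians, with $W_0=1$, and let $Z$ consist of their zeros. Since $\deg W_i\le nM$, the ratio $|W_i(z)/W_i(t)|$ lies in $[1/2,2]$ for $|z-t|\le r$. Put $\phi_i=W(u_1,\dots,u_{i-1},u)/W_i$. Then $\phi_1=u/u_1$, the function $\phi_n$ is constant, and Jacobi's identity gives
\[ \phi_i'=w_i\phi_{i+1},\qquad w_i=W_{i-1}W_{i+1}/W_i^2. \]
Let $\rho_i=r_0(1-(i-1)/n)$. By integration and by Cauchy's estimate,
\begin{align*} \|\phi_i\|_{t,r}&\le|\phi_i(t)|+16r|w_i(t)|\,\|\phi_{i+1}\|_{t,r},\\
|w_i(t)|\,\|\phi_{i+1}\|_{t,\rho_{i+1}}&\le16(n/r_0)\|\phi_i\|_{t,\rho_i}. \end{align*}
Downward induction gives $\|\phi_i\|_{t,r}\le(257nr/r_0)^{n-i}\|\phi_i\|_{t,\rho_i}$, and the case $i=1$ implies the lemma. \end{proof}

The following lemma shows that a small family has few tangencies of high order.

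\begin{lemma}\label{poly} There is an absolute constant $C_0$ with the following property. Let $j\ge C_0$ be an integer, let $K\ge j^{C_0}$, and let $S$ be a set of at most $K^{j/50}$ polynomials of degree at most $2j$. Then there are sets $E_F\subseteq[0,1]$, $F\in S$, with $|E_F|\le K^{-1/300}$, such that $t\in E_F\cup E_{\widetilde F}$ whenever $\widetilde F-F$ has order $j$ at $t\in[0,1]$ on $[K^{-1},1]$, with tolerance $K^{j/1000}$. \end{lemma}
\begin{proof} By taking $C_0$ large, factors $j^{Cj}$ can be absorbed into any fixed positive power of $K^j$. Put
\[ m=\lfloor j/4\rfloor,\quad D=\lceil K^{1/10}\rceil,\quad r_1=K^{-1/2},\quad r_2=K^{-1/4}, \]
\[ \beta=K^{j/500}r_1^j,\qquad R=\beta^{-1}K^{-m/8}. \]

There is a list of at most $j^3$ linear maps $V:\mathbb C^{2j-m+1}\to\mathbb C^m$ of operator norm at most $1$ such that, on each $m$-dimensional subspace, one of them is bounded below by $j^{-4}$. To see this, note that with probability at least $1/2$ a complex Gaussian matrix has norm at most $20j$ and is bounded below by $j^{-2}$ on a given such subspace. Take $j^3$ independent samples, divide by $20j$, discard those of norm greater than $1$, and use a union bound over a $j^{-4}$-net of orthonormal frames, which has $j^{O(j^2)}$ elements. For $V$ in the list, write
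\[ V_zF=V\big(r_1^pF^{(p)}(z)\big)_{0\le p\le2j-m}. \]

For each $V$ there is a nonzero polynomial $Q(z,y)$, of degree at most $2jD$ in $z$ and at most $D$ in $y\in\mathbb C^m$, such that $Q(z,V_zF)\equiv0$ for all $F\in S$. Indeed there are $(2jD+1)\binom{D+m}m$ unknowns and at most $(4jD+1)K^{j/50}$ equations, and $\binom{D+m}m\ge(D/m)^m>2K^{j/50}$. Let
\[ Q_{n,F}(z)=(\nabla_y^nQ)(z,V_zF) \]
be the array of all ordered partial derivatives of order $n$ in $y$. By Lemma~\ref{slow} there is a set $E_F'$, of measure at most $Cj^4D^2r_2\log K\le K^{-1/30}$, such that
\begin{equation}\label{slowQ} \|Q_{n,F}\|_{t,r_2}\le3|Q_{n,F}(t)| \end{equation}
for all $V$, all $n$ and all $t\in[0,1]\setminus E_F'$.

Partition $[0,1]$ into intervals $I$ of length between $r_1/2$ and $r_1$. Fix $F$, an interval $I\not\subseteq E_F'$, and a point $z_0\in I\setminus E_F'$. A subspace $U=U(F,I)$ will now be constructed. Given $V$, choose $n$ to maximise $R^{-n}|Q_{n,F}(z_0)|$, and put $q=|Q_{n,F}(z_0)|$. The derivatives of $Q$ of top order in $y$ form a nonzero polynomial in $z$, which does not vanish at $z_0$ by \eqref{slowQ}. Thus $q>0$, and $n\ge1$ since $Q_{0,F}\equiv0$. Moreover
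\begin{equation}\label{hier} \|Q_{n+i,F}\|_{z_0,r_2}\le3R^iq,\qquad i\ge-1. \end{equation}
Regard $Q_{n,F}(z)$ as a matrix with $m$ columns, and choose a unit row vector $e$ with $|eQ_{n,F}(z_0)|\ge q/\sqrt m$. For polynomials $G$ of degree at most $2j$, define
\[ \lambda_V(G)=\frac{r_1^m}q\,\frac{d^m}{dz^m}\Big[eQ_{n,F}(z)V_zG\Big]_{z=z_0}. \]
Use the coordinates $x_p=r_1^pG^{(p)}(z_0)$, $0\le p\le2j$. By the Leibniz rule, Cauchy's estimate and \eqref{hier},
\[ \left|\lambda_V(G)-q^{-1}eQ_{n,F}(z_0)V(x_m,\dots,x_{2j})\right|\le6mK^{-1/4}|x|. \]
Every subspace of dimension $2m$ contains an $m$-dimensional subspace on which $x_0=\dots=x_{m-1}=0$. On the latter, by the choice of the list, some $\lambda_V$ has norm at least $j^{-5}$. The map $x\mapsto(\lambda_V(G))_V$ therefore has fewer than $2m$ singular values less than $j^{-5}$, including zeros. Let $U$ be the span of the corresponding singular vectors. Then $\dim U<j/2$, and
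\begin{equation}\label{nearU} \dist(x,U)\le j^{7}\max_V|\lambda_V(G)|. \end{equation}
Put $r=K^{-1/200}r_1$ and $r_0=K^{-1/50}r_1$. Let $E_F$ be the union of $E_F'$ and, for each $I$, the points of $I$ within $2j^2r$ of the set given by Lemma~\ref{wronski} for $U(F,I)$ (the empty set if $U=0$). Then $|E_F|\le K^{-1/30}+8j^5K^{-1/200}\le K^{-1/300}$.

Suppose that $G=\widetilde F-F$ is as in the statement, with $t\in I$ and $t\notin E_F\cup E_{\widetilde F}$. By Cauchy's estimate, $|V_zG|\le j^{Cj}\|G\|_{t,3r_1}\le\beta$ for $|z-z_0|\le r_1$. On this disc, Taylor's formula in $y$ and \eqref{hier} give
\begin{equation}\label{taylor} \left|Q_{n-1,\widetilde F}(z)-Q_{n-1,F}(z)-Q_{n,F}(z)V_zG\right|\le3qR\beta^2, \end{equation}
and also $|Q_{n-1,\widetilde F}(t)|\le9q/R$. Applying \eqref{slowQ} to $\widetilde F$ at $t$ shows that
\[ \|Q_{n-1,\widetilde F}-Q_{n-1,F}\|_{z_0,r_2/2}\le30q/R. \]
Cauchy's estimate, applied to this bound and to \eqref{taylor}, yields
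\[ |\lambda_V(G)|\le m!\left(30R^{-1}(2r_1/r_2)^m+3R\beta^2\right)\le j^{Cj}\beta K^{-m/8} \]
for every $V$. By \eqref{nearU} there is $u\in U$ with $\|G-u\|_{t,r_1}\le K^{-j/40}r_1^j$. Hence
\[ \|u\|_{t,r}\ge\tfrac12K^{-j/1000}r^j,\qquad\|u\|_{t,r_0}\le2K^{j/1000}r_0^j. \]
So $u\ne0$ and the ratio of these norms is at least $K^{13j/1000}/4$. Lemma~\ref{wronski} bounds the ratio by $(257jK^{15/1000})^{j/2}$, which is a contradiction. \end{proof}

Lemma~\ref{poly} will be amplified by using that tangencies at different points are linearly independent. This is the content of the next lemma, which is a quantitative form of classical apolarity.

\begin{lemma}\label{indep} Let $t_0,\dots,t_d\in[0,1]$ be $\eta$-separated, and suppose that $n:=d(e_*+1)\le N$. If
\[ v(z)=\sum_{l=1}^d\sum_{e=0}^{e_*}a_{l,e}(z-t_l)^{N-e}=\sum_{p=0}^Nv_p(z-t_0)^p, \]
then $|a_{l,e}|\le(C/\eta)^N\max_{p<n}|v_p|$ for all $l$ and $e$. \end{lemma}
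\begin{proof} For $P(x)=\sum_{p=0}^N\pi_px^{N-p}$ put $\langle v,P\rangle=\sum_p\pi_pv_p/\binom Np$. Then $\langle(z-t_0+x)^N,P\rangle=P(x)$. Differentiating at $x_l=t_0-t_l$ gives
\[ \binom Ne\left\langle(z-t_l)^{N-e},P\right\rangle=\frac{P^{(e)}(x_l)}{e!}. \]
Given $l$ and $e$, let $\omega(x)=x^{N+1-n}\prod_{l'\ne l,\,l'\ge1}(x-x_{l'})^{e_*+1}$, which has degree $N-e_*$. Let $P$ be the product of $\omega$ and the Taylor polynomial of degree $e_*$ of $(x-x_l)^e/\omega(x)$ at $x_l$. Then $a_{l,e}=\binom Ne\langle v,P\rangle$, and $\pi_p=0$ for $p\ge n$. Cauchy's estimate on $|x-x_l|=\eta/2$ gives $\sum_p|\pi_p|\le(C/\eta)^N$. \end{proof}

\begin{lemma}\label{amplify} Let $d\ge1$, $\theta=1/(12d)$ and $\epsilon=10^{-5}\theta$. There exists $C_d$ such that the following holds for all integers $k,M,K$ with $C_d\le k\le M$ and $K\ge M^{C_d}$. Let $S=\bigcup_{t_0}S(t_0)$ be a finite set of real polynomials of degree at most $M$, where $t_0$ takes at most $K$ values in $[0,1]$. Suppose that each $S(t_0)$ is a union of at most $K^{k/10^5}$ sets of $\|\cdot\|_{t_0,K^{-\theta}}$-diameter at most $K^{-\theta k/2}$.

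Then there are sets $E_F\subseteq[0,1]$, $F\in S$, with $|E_F|\le K^{-\epsilon}$, such that $t\in E_F\cup E_{\widetilde F}$ whenever $\widetilde F-F$ has order $k$ at $t\in[0,1]$ on $[K^{-3},K^3]$, with tolerance $K^{\epsilon k}$. \end{lemma}

\begin{remark} The exponent $k/10^5$ does not depend on $\theta$. A family with many tangencies must therefore split into more than $K^{k/10^5}$ pieces while the precision increases by only $K^{\theta k/2}$, and the ratio of these exponents can be made arbitrarily large. \end{remark}

\begin{proof}[Proof of Lemma~\ref{amplify}] Put $j=\lfloor\theta k/16\rfloor$, $J=8j$ and $\eta=K^{-2\epsilon}$, and note that $\epsilon k\le j/5000$. Partition $[0,1]$ into $K$ equal intervals $I$, with left endpoints $t_I$. Let $c_{p,I}(F)$ be the $p$th Taylor coefficient of $F$ at $t_I$, and put $|F|_I=\max_p|c_{p,I}(F)|$. For each $I$, form the shifted grids in these coordinates with sides $K^{2\epsilon k-|p-k|}$. Boxes are regarded as labelled by their interval and grid. If $G=\widetilde F-F$ is as in the statement and $t\in I$, then Cauchy's estimate with radii $K^{-1}$ and $K$ gives
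\begin{equation}\label{coeff} |c_{p,I}(G)|\le2^kK^{\epsilon k-|p-k|}, \end{equation}
so $F$ and $\widetilde F$ share a box attached to $I$. The aim is to replace the contents of each box by a small set of representatives.

A \emph{tuple} consists of a value $t_0$, intervals $I_1,\dots,I_d$ such that $t_0,t_{I_1},\dots,t_{I_d}$ are $\eta$-separated, and one grid for each $I_l$. There are at most $K^{2d+1}$ tuples. Fix one. If polynomials $v_1,\dots,v_d$ satisfy $|c_{p,I_l}(v_l)|\le2K^{2\epsilon k-|p-k|}$ for all $p$ and $l$, then
\begin{equation}\label{implic} \Big\|\sum_lv_l\Big\|_{t_0,K^{-\theta}}\le K^{-\theta k/2}\quad\Longrightarrow\quad\max_l|v_l|_{I_l}\le K^{-4j}. \end{equation}
To prove this, delete from each $v_l$ the terms $c_{p,I_l}(v_l)(z-t_{I_l})^p$ with $|p-k|>J$, whose coefficients already satisfy the conclusion. Since $J\le\theta k/2$, the sum $v$ of what remains has $\|v\|_{t_0,K^{-\theta}}\le K^{3\epsilon k-J}$. Its Taylor coefficients at $t_0$ of order less than $n=d(2J+1)$ are then at most $K^{3\epsilon k-3J/4}$, because $\theta n\le J/4$. Lemma~\ref{indep}, with $N=k+J$ and $e_*=2J$, bounds the remaining coefficients by $K^{8\epsilon k-3J/4}\le K^{-4j}$.

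Call a subset of a box attached to $I$ \emph{separated} if its mutual $|\cdot|_I$-distances exceed $K^{-4j}$. Every nonempty $S'\subseteq S(t_0)$ meets some box $Q$, from one of the $d$ grids of the tuple, such that all separated subsets of $Q\cap S'$ have at most $K^{j/60}$ elements. Suppose not, and fix a larger separated subset of $S'$ in every box that meets $S'$. Starting from a fixed $F_0\in S'$, choose $F_l$, for $l=1,\dots,d$, from the separated subset of the box of the $l$th grid containing $F_{l-1}$. There are more than $K^{dj/60}\ge K^{k/10^5}$ such sequences. If two of them first differ at index $i$, then
\[ F_d-F_d'=(F_i-F_i')+\sum_{l>i}\left[(F_l-F_{l-1})-(F_l'-F_{l-1}')\right], \]
with $|F_i-F_i'|_{I_i}>K^{-4j}$. By \eqref{implic}, $\|F_d-F_d'\|_{t_0,K^{-\theta}}>K^{-\theta k/2}$. This contradicts the hypothesis on $S(t_0)$.

Beginning with $S'=S(t_0)$, choose such a box $Q$, record a maximal separated subset of $Q\cap S'$, delete $Q\cap S'$ from $S'$, and repeat until $S'$ is empty. Do this for every tuple, and let $S_Q$ consist of all the polynomials recorded for $Q$. Each box is used at most once for each tuple, so
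\[ \#S_Q\le K^{2d+1}K^{j/60}\le K^{j/50}. \]
Say that $F$ is \emph{covered} at $I$ if, for each of the $M+2$ boxes $Q\ni F$ attached to $I$, there is a representative $F_Q\in S_Q$ with $|F-F_Q|_I\le K^{-4j}$. If $F\in S(t_0)$, the construction shows that there cannot be $d$ intervals at which $F$ is not covered whose left endpoints, together with $t_0$, are $\eta$-separated. The intervals at which $F$ is not covered therefore have total length at most $3d\eta$.

Define a linear map into the polynomials of degree at most $2j$ by
\[ \Phi_IF(w)=\sum_{|p-k|\le j}\binom p{k-j}c_{p,I}(F)K^{k-p}w^{p-k+j}, \]
and apply Lemma~\ref{poly} to each $\Phi_I(S_Q)$. Let $E_F$ consist of the intervals at which $F$ is not covered and, for all other $I$ and all $Q\ni F$ attached to $I$, the image under $w\mapsto t_I+w/K$ of the exceptional set of $\Phi_IF_Q$. Then
\[ |E_F|\le3d\eta+(M+2)K^{-1/300}\le K^{-\epsilon}. \]

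Finally let $G=\widetilde F-F$ be as in the statement, with $t=t_I+\tau/K\in I$. Assume that both polynomials are covered at $I$, and let $Q$ be a common box. It suffices to show that $\Phi_I(\widetilde F_Q-F_Q)$ has order $j$ at $\tau$ on $[K^{-1},1]$, with tolerance $K^{j/1000}$. Put
\[ G_*(w)=\frac{K^j}{(k-j)!}G^{(k-j)}(t_I+w/K). \]
This is $\Phi_IG$ together with the corresponding terms for $p>k+j$. By \eqref{coeff} and the choice of representatives,
\begin{equation}\label{err} \|\Phi_I(\widetilde F_Q-F_Q)-G_*\|_{0,2}\le C^k\left(K^{-3j}+K^{\epsilon k-2j}\right)\le K^{-3j/2}. \end{equation}
Let $K^{-1}\le r\le1$ and $s=r/K$. Cauchy's estimate and the bound on $\|G\|_{t,2s}$ give $\|G_*\|_{\tau,r}\le K^{2\epsilon k}r^j$. For a lower bound, write $G=\sum g_p(z-t)^p$. The bound on $\|G\|_{t,K^{-3}}$ gives
\[ \sum_{p<k-j}|g_p|s^p\le K^{\epsilon k-j}s^k\le\tfrac12\|G\|_{t,s}. \]
Hence $|g_p|s^p\ge K^{-2\epsilon k}s^k$ for some $p\ge k-j$, and so $\|G_*\|_{\tau,r}\ge K^{-2\epsilon k}r^j$. Together with \eqref{err}, this completes the proof. \end{proof}

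\begin{lemma}\label{path} There are absolute constants $A\ge1$ and $k_0\in\mathbb N$ such that the following holds for all large integers $b$, with $\ell=2^{-\lfloor b/k_0\rfloor}$. Let $\nu$ be a finitely supported measure of mass at most $1$ on the real polynomials $F$ of degree at most $M=5b$ with $\|F\|_{0,2}\le2$. Then there are sets $E_F\subseteq[0,1]$ with $|E_F|\le b^{-3}$, for $F$ in the support of $\nu$, such that for $t\in[0,1]\setminus E_F$,
\begin{equation}\label{far} \nu\left\{\widetilde F:t\notin E_{\widetilde F},\ \|\widetilde F-F\|_{t,\ell}\le2^{-b},\ \|\widetilde F-F\|_{t,b^{-A}}\ge2^{-b/2}\right\}\le2^{-10b}. \end{equation} \end{lemma}
\begin{proof} Take $d=10^6$ in Lemma~\ref{amplify}, with the corresponding $\theta$ and $\epsilon$. Let $k_1\ge\max\{C_d,100/\epsilon\}$ be an integer and let $k_0=16k_1$. A small constant $\kappa>0$ will be chosen in terms of these, and then $A$ will be chosen large. Define
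\[ a_0=\lfloor A\log_2b\rfloor,\qquad s_i=\lceil\kappa a_i\rceil,\qquad a_{i+1}=a_i+s_i,\qquad K_i=2^{s_i/\theta}. \]
For large $A$ these satisfy $K_i\ge M^{C_d}$ and $K_i^\epsilon\ge b^{20(i+1)}$, since $a_i\ge\kappa(i+1)a_0$.

A \emph{label} is a pair consisting of an integer $v\in[-2,5b]$ and the index of one of $M+2$ shifts. There are at most $b^3$ labels. For $t\in[0,1]$, let $I_i$ be the dyadic subinterval of $[0,1]$ of length $2^{-a_i}$ containing $t$, and let $t_i$ be its left endpoint. A label at level $i\ge1$, with first entry $v_i$, selects one of the shifted grids with all sides $2(M+2)2^{-v_i}$, the coordinates being the coefficients of $F(t_i+2^{-a_i}z)$. Given labels at levels $1,\dots,i$, a \emph{cell} of level $i$ is a part of the common refinement of these grids, restricted to the support of $\nu$. Cells of level $i$ depend on $t$ only through $I_i$. The only cell of level $0$ is the support of $\nu$.

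Fix $i\ge0$, labels at levels $1,\dots,i+1$, and integers $\beta\in[-2,5b]$ and $k\in[k_1,M]$ with
\begin{equation}\label{admiss} v_{i+1}\ge\beta+\tfrac34ks_i. \end{equation}
There are at most $b^{3i+6}$ such choices. Given $I_i$ and a cell $P$ of level $i$, call a cell $P'\subseteq P$ of level $i+1$, for some $I_{i+1}\subseteq I_i$, \emph{heavy} if
\[ \nu(P')\ge K_i^{-k/10^5}\nu(P). \]
Rescale by $F\mapsto2^\beta F(t_i+2^{-a_i}z)$. If $t_0$ is the rescaled left endpoint of $I_{i+1}$, let $S(t_0)$ be the union of the rescaled heavy cells for $I_{i+1}$. There are at most $K_i^{k/10^5}$ of them, and by \eqref{admiss} each has $\|\cdot\|_{t_0,K_i^{-\theta}}$-diameter at most
\[ 2(M+2)^22^{\beta-v_{i+1}}\le2^{-ks_i/2}=K_i^{-\theta k/2}. \]
Lemma~\ref{amplify} therefore assigns to each $F$ lying in a heavy cell a subset of $I_i$ of relative measure at most $K_i^{-\epsilon}$. Let $E_F$ be the union of all the sets assigned to $F$. Then $|E_F|\le\sum_ib^{3i+6}K_i^{-\epsilon}\le b^{-3}$.

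Now let $t\notin E_F$, let $\widetilde F$ belong to the set in \eqref{far}, and put
\[ \psi(a)=-\log_2\|\widetilde F-F\|_{t,2^{-a}}. \]
By Hadamard's three circles theorem $\psi$ is concave, and its right derivative $\psi'$ takes values in $[0,M]$. Also $\psi(0)\ge-2$, $\psi(a_0)\le b/2$ and $\psi(b/k_0)\ge b$. Let $n$ be the least index with $\psi(a_n)\ge b$. Then $a_n\le2b/k_0$, so $n=O(\log b)$, and by concavity $\psi\le5b$ on $[0,2a_{n-1}]$. The increments $\Delta_i=\psi(a_{i+1})-\psi(a_i)$, $0\le i<n$, have sum at least $b/2$.

The indices with $\Delta_i<k_1s_i$ contribute at most $k_1a_n\le b/8$ to this sum. Put $a_i^\pm=a_i\pm3s_i/\theta$, which lie in $[a_i/2,2a_i]$ if $\kappa$ is small. For an index with $\psi'(a_i^-)>(1+\epsilon/10)\psi'(a_i^+)$,
\[ \Delta_i\le s_i\psi'(a_i^-)\le\frac{20s_i}\epsilon\left(\psi'(a_i^-)-\psi'(a_i^+)\right). \]
Each $a$ lies in at most $C/\theta$ of the intervals $[a_i^-,a_i^+]$, and $s_i\le4\kappa a$ for these. So the indices of this second kind contribute at most
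\[ \frac{C\kappa}{\epsilon\theta}\int_0^{2a_{n-1}}a\,d(-\psi')(a)\le\frac{C\kappa}{\epsilon\theta}\left(\psi(2a_{n-1})-\psi(0)\right)\le\frac b8, \]
if $\kappa$ is small enough. Call the remaining indices \emph{straight}, and for these put $k(i)=\lfloor\Delta_i/s_i\rfloor\in[k_1,M]$. Then
\begin{equation}\label{straight} \sum_{i\text{ straight}}k(i)s_i\ge b/8. \end{equation}

For $1\le i\le n$ let $v_i=\lfloor\psi(a_i-1)\rfloor$. The coordinates of $\widetilde F-F$ at level $i$ are at most $2^{-v_i}$, so the shifts can be chosen in such a way that $F$ and $\widetilde F$ lie in common cells $P_0\supseteq P_1\supseteq\dots\supseteq P_n$. Let $i$ be straight, and put $k=k(i)$ and $\beta=\lfloor\psi(a_i)\rfloor$. Then $|\psi'-k|\le\epsilon k/4$ on $[a_i^-,a_i^+]$. Hence \eqref{admiss} holds, and the rescaled difference has order $k$ at the rescaled point $t$ on $[K_i^{-3},K_i^3]$, with tolerance $K_i^{\epsilon k}$. Since $t\notin E_F\cup E_{\widetilde F}$, the cell $P_{i+1}$ is not heavy. By \eqref{straight},
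\[ \nu(P_n)\le\prod_{i\text{ straight}}K_i^{-k(i)/10^5}\le2^{-b/(8\cdot10^5\theta)}=2^{-15b}. \]
The cell $P_n$ contains $\widetilde F$ and is determined by $F$, $t$ and the sequence of labels. There are only $b^{O(\log b)}$ such sequences, and \eqref{far} follows. \end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}] Replace each $g\in\mathcal H$ by its Taylor polynomial $F$ of degree $5b$ at $0$, with coefficients rounded to a fine grid, so that $\|g-F\|_{0,2}\le2^{-4b}$. By Bernstein's inequality $h$ is $O(2^b)$-Lipschitz in its second variable, so this changes the integral by $O(2^{-3b})$. Continue to write $\nu$ for the resulting finitely supported measure, and apply Lemma~\ref{path}. Combining \eqref{far} with \eqref{entropy} gives, for $t\notin E_F$,
\begin{equation}\label{light} \nu\left\{\widetilde F:t\notin E_{\widetilde F},\ \|\widetilde F-F\|_{t,\ell}\le2^{-b}\right\}\le2^{1-10b}. \end{equation}

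Partition $[0,1]$ into intervals $I=[x_I,x_I+\ell]$. Choose $t_I\in I$ at which $\nu\{F:t\in E_F\}$ is at most its mean over $I$, and let $\nu_I$ be the restriction of $\nu$ to $\{F:t_I\notin E_F\}$. The average over $I$ of the discarded mass is at most $b^{-3}$.

Let $N=4k_0$, and let $P_F(u)$ be the Taylor polynomial of degree $N$ of $F(x_I+\ell u)$. Its coefficient vector lies in $[-2,2]^{N+1}$, and the Taylor remainder is $O(2^{-4b})$ for $|u|\le2$. By \eqref{light}, the set of $F$ for which $P_F$ lies in a given cube of side $2^{-b}$ has $\nu_I$-measure $O(2^{-10b})$. The function
\[ \mathcal J(P)=\int_0^1h(x_I+\ell u,P(u))\,du \]
is $O(2^b)$-Lipschitz in $P$. By Lemma~\ref{LS} of the appendix, the set of $P\in[-2,2]^{N+1}$ with $|\mathcal J(P)|>b^{-3}$ therefore meets at most
\[ b^{O(1)}2^{(N+1)b}2^{-(N-1)b}=b^{O(1)}2^{2b} \]
dyadic cubes of side $2^{-b}$. Hence $\int|\mathcal J(P_F)|\,d\nu_I(F)\le2b^{-3}$. Every admissible $w$ is constant on each $I$ up to an error $\ell$, so summing over $I$ bounds the integral in the theorem by $3b^{-3}+O(\ell)+O(2^{-3b})\le b^{-2}$. \end{proof}

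\section{Proof of Theorem~\ref{local} and Theorem~\ref{dense}}

Throughout this section $\sigma>1/2$ is fixed, $R=\sigma-1/2$, and constants may depend on $\sigma$. Expectation with respect to $\mathbb P_T$ is written $\mathbb E_T$. Put
\[ Y=\exp\big((\log T)^{1/10}\big),\qquad f(s)=\sum_{p^l\le Y}\frac1{l\,p^{ls}}. \]
For $\sigma\le1$, a lemma of Granville and Soundararajan (see \cite[Lemma~3.1]{LLR}) states that
\begin{equation}\label{GS} \log\zeta(\sigma+it)=f(\sigma+it)+O\big(Y^{-R/2}\log^3T\big) \end{equation}
for all $t\in[T,2T]$ outside a set of measure $O(T^{5/4-\sigma/2}Y\log^5T)=o(T)$. For $\sigma>1$ the error is $O(Y^{1-\sigma})$ for every $t$.

The first lemma is the usual comparison of moments, as used in \cite{LLR}. Write $X_{p^l}=X_p^l$.

\begin{lemma}\label{moments} Let $\alpha_n$ be supported on prime powers $n\le Y$, with $|\alpha_n|\le(\log T)^{1/10}n^{-1/2}$. Then for large $T$,
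\[ \left|\mathbb E_T\exp\Big(i\re\sum\alpha_nn^{it}\Big)-\mathbb E\exp\Big(i\re\sum\alpha_nX_n\Big)\right|\le e^{-\sqrt{\log T}}. \] \end{lemma}
\begin{proof} Let $r=2\lceil(\log T)^{2/3}\rceil$. Distinct integers $n,n'\le Y^r$ satisfy $|\log(n/n')|\ge Y^{-r}/2$, and $Y^r=T^{o(1)}$. So the moments of the two real sums, of each order at most $r$, agree up to $O(T^{-1/2})$. The random sum consists of independent terms of mean zero, one for each prime, bounded by $4(\log T)^{1/10}p^{-1/2}$. By Hoeffding's inequality its $r$th moment is at most $(C(\log T)^{1/10}\sqrt{r\log\log Y})^r\le e^{-r}r!$. Taylor's formula for the exponential, with remainder of order $r$, proves the lemma. \end{proof}

For $t\in[T,2T]$ define
\[ \gamma_t(z)=f(\sigma+i(t+z)),\qquad\gamma_t^*(z)=\overline{\gamma_t(\bar z)}=f(\sigma-i(t+z)). \]
Let $\Delta_\alpha=\{|z+iR|\le\alpha R\}$ and $\ell(z)=\im z+R$. Let $\Omega$ be the open half-disc $\{|z+iR|<3R/2,\ \ell(z)>0\}$, which contains $0$, and let $\Sigma$ be its closed diameter. On $\Delta_{1.9}$, the function $\gamma_t$ involves only values of $f$ with $\re s\ge1/2+R/10$. In contrast $\gamma_t^*(z)$ is a value of $f$ on the line $\re s=1/2+\ell(z)$, so $\Sigma$ corresponds to the critical line.

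\begin{lemma}\label{good} For every $\eta>0$ there exists $B\ge1$ such that the set $\mathcal T$ of $t\in[T,2T]$ with
\[ \max_{\Delta_{1.9}}|\gamma_t|<B,\qquad\min_{\Sigma\cup\{0\}}|\gamma_t'|>1/B, \]
has $\mathbb P_T(\mathcal T)>1-\eta$ for all large $T$. \end{lemma}
\begin{proof} Any fixed truncation of $\gamma_t$ converges in law by the Kronecker--Weyl theorem. By the mean value theorem for Dirichlet polynomials and Cauchy's formula, the maximum of the remainder on $\Delta_{1.9}$ is small in mean square, uniformly in $T$, when the truncation is long. Hence $\gamma_t$ converges in law, in the uniform norm on $\Delta_{1.9}$, to $\Gamma(z)=\log\zeta(\sigma+iz,X)$. The conditions defining $\mathcal T$ are open, so it suffices to show that almost surely $\Gamma'$ has no zero in $\Sigma\cup\{0\}$.

Each prime contributes to $\Gamma'(z)$ an independent term with a smooth distribution on a circle, whose characteristic function is $O(|\xi|^{-1/2})$. Five primes show that $\Gamma'(z)$ has a bounded density, uniformly for $z\in\Sigma\cup\{0\}$. Thus $\Gamma'(0)\ne0$ almost surely. For fixed $L$, the probability that $|\Gamma''|\le L$ on $\Sigma$ and that $\Gamma'$ vanishes on a given subsegment of length $\varepsilon$ is $O_L(\varepsilon^2)$. Sum over $O(1/\varepsilon)$ subsegments, and let $\varepsilon\to0$ and then $L\to\infty$. \end{proof}

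Fix $B$. The arcs $\gamma_t$, $t\in\mathcal T$, will now be written as graphs. Choose $r_B\in(0,R/10]$ so that $|\gamma_t'(z)-\gamma_t'(0)|\le1/(100B)$ for $|z|\le r_B$ and $t\in\mathcal T$, and put $\rho=r_B/(100B)$. Partition $\mathcal T$ into $O_B(1)$ Borel \emph{classes}, in each of which $\gamma_t(0)$ is within $\rho/10$ of some $c_*$, and $\gamma_t'(0)$ is within $1/(100B)$ of some $v$ with $|v|\ge1/B$. For $t$ in a class, define holomorphic functions $x_t,y_t$, real on the real axis, by
\begin{equation}\label{coords} \gamma_t=c_*+\frac{\rho v}{|v|}\left(x_t-\tfrac12+iy_t\right),\qquad\gamma_t^*=\bar c_*+\frac{\rho\bar v}{|v|}\left(x_t-\tfrac12-iy_t\right). \end{equation}
For $|z|\le r_B$, both $|x_t'-|v|/\rho|$ and $|y_t'|$ are at most $|v|/(50\rho)$. Hence $x_t$ is injective on this disc, the image of $\{|z|<r_B/2\}$ contains $\{|x|<4\}$, and
\[ g_t=y_t\circ x_t^{-1}\in\mathcal H. \]
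After a similarity of the plane depending only on the class, a short arc of $\gamma_t$ around $0$ lies on the graph of $g_t$.

For an integer $b$, let $\mathcal T_b$ be the set of $t\in\mathcal T$ such that $|\gamma_t^*|\le b^3$ on $\Delta_{1.9}\cap\{\ell\ge1/b\}$. The mean square of $f$ on any line $\re s\ge1/2+1/(2b)$ is $O(b)$. By subharmonicity on discs of radius $1/(2b)$ and Chebyshev's inequality,
\begin{equation}\label{Tb} \mathbb P_T(\mathcal T\setminus\mathcal T_b)=O(b^{-3}). \end{equation}
The next lemma verifies \eqref{entropy}. Two arcs which nearly coincide as sets may have different parametrisations, and most of the proof is concerned with this.

\begin{lemma}\label{many} There exists $H=H(\sigma)$, independent of $B$, such that the following holds if $b$ is sufficiently large in terms of $B$ and $b\le(\log T)^{1/(10H)}$. For each class $\mathcal C$, each $g_0\in\mathcal H$ and each $x\in[0,1]$,
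\[ \mathbb P_T\left(t\in\mathcal C\cap\mathcal T_b:\|g_t-g_0\|_{x,b^{-A}}\le2^{-b/3}\right)\le2^{-10b}. \] \end{lemma}
\begin{proof} Let $H\ge50$ be a constant to be chosen. By rounding $O_{B,H}(\log b)$ Taylor coefficients of $\gamma_t$ at $-iR$, split the set in the statement into $\exp(O_{B,H}(\log^2b))$ parts, in each of which the functions $\gamma_t$ differ by at most $b^{-H}$ on $\Delta_{1.8}$. It suffices to show that each part has probability at most $2^{-11b}$. Let $t,\tilde t$ belong to one part, and write $\gamma=\gamma_t$ and $\tilde\gamma=\gamma_{\tilde t}$.

It will first be shown that $\gamma^*$ and $\tilde\gamma^*$ are close near $\Sigma$. Let
\[ \Omega_b=\{z\in\Omega:\ell(z)>3/b,\ |\gamma'(z)|>1/b\}. \]
For $z\in\overline{\Omega_b}$, the function $\tilde\gamma$ is injective on a disc about $z$ of radius comparable to $1/b$ (with constants depending on $B$), and $|\tilde\gamma'(z)|\ge1/(2b)$. In this disc it takes the value $\gamma(z)$ at a unique point $\phi(z)$, which depends holomorphically on $z$ and satisfies $|\phi(z)-z|\le4b^{1-H}$. Put
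\[ u=\tilde\gamma^*\circ\phi-\gamma^*. \]
Since $t,\tilde t\in\mathcal T_b$, Cauchy's estimate gives
\begin{equation}\label{ubounds} |u|\le2b^3,\qquad|u-(\tilde\gamma^*-\gamma^*)|\le4b^{5-H}\qquad\text{on }\overline{\Omega_b}. \end{equation}

Let $z_0=x_t^{-1}(x)$ and $D_0=\{|z-z_0|\le b^{-2A}\}\subseteq\Omega_b$. For $z\in D_0$ put $z'=x_{\tilde t}^{-1}(x_t(z))$. The hypothesis gives $|y_{\tilde t}(z')-y_t(z)|\le2^{1-b/3}$. By \eqref{coords}, both $\tilde\gamma(z')-\gamma(z)$ and $\tilde\gamma^*(z')-\gamma^*(z)$ are $O_B(2^{-b/3})$. As $\tilde\gamma$ is bi-Lipschitz on $\{|z|\le r_B\}$, it follows that $z'-\phi(z)=O_B(2^{-b/3})$. Therefore
\begin{equation}\label{usmall} |u|\le e^{-b/5}\qquad\text{on }D_0. \end{equation}

Let $\mathcal G$ be the Green function of $\Omega$ with pole $z_0$, normalised to have singularity $-\log|z-z_0|$. Comparison with the half-plane $\{\ell>0\}$ shows that $\mathcal G\le3A\log b$ on $\partial D_0$, that $\mathcal G=O(1/b)$ where $\ell=3/b$, and that $\mathcal G=O_B(1)$ where $|z|\ge r_B$. By Hopf's lemma there is $c_1=c_1(\sigma)>0$ such that $\mathcal G(z)\ge c_1\ell(z)$ for $|\re z|\le R$ and $0<\ell(z)\le R/10$.

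The holes in $\Omega_b$ around the critical points of $\gamma$ have little effect. By the definition of $\mathcal T$ there is $c_B\in(0,R/10]$ such that $|\gamma'|\ge1/(2B)$ at all points of $\overline\Omega$ with $\ell\le2c_B$ or $|z|\le r_B$. Let $Z$ be the set of zeros $w$ of $\gamma'$ in $\Delta_{1.6}$ with $\ell(w)\ge c_B$. By Jensen's formula $\#Z=O_B(1)$. Put
\[ \Psi(z)=\sum_{w\in Z}\log\left|\frac{z-w^*}{z-w}\right|\ge0, \]
where $w^*$ is the reflection of $w$ in the line $\{\ell=0\}$. Then $\Psi(z)=O_B(\ell(z))$ for $\ell(z)\le c_B/2$, so there is $\tau=\tau(B)>0$ with $\tau\Psi\le c_1\ell/2$ in that region. By the theorems of Montel and Hurwitz, every point of $\overline\Omega$ with $|\gamma'|\le1/b$ is within $o(1)$ of $Z$ as $b\to\infty$, uniformly for fixed $B$. For large $b$, therefore, $\mathcal G\le\tau\Psi$ at all such points.

These bounds, with \eqref{ubounds} and \eqref{usmall}, show that the subharmonic function
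\[ \log|u|+\frac b{15A\log b}(\mathcal G-\tau\Psi) \]
is at most $4\log b$ on the boundary of $\Omega_b\setminus D_0$, and hence inside. Thus
\[ |u(z)|\le b^4\exp\left(-\frac{c_2\ell(z)b}{\log b}\right),\qquad|\re z|\le R,\quad3/b<\ell(z)\le c_B/2, \]
where $c_2=c_1/(30A)$ does not depend on $B$. Put
\[ m=\left\lfloor\frac{c_2b}{10\log b}\right\rfloor,\qquad\ell_0=\frac{H\log b}{10m}. \]
Taking $\ell(z)=\ell_0$ and using \eqref{ubounds} gives
\begin{equation}\label{close} \left|f(\tfrac12+\ell_0-i(t+y))-f(\tfrac12+\ell_0-i(\tilde t+y))\right|\le b^{6-H},\qquad-R\le y\le R. \end{equation}

It remains to show that \eqref{close} is unlikely when $\tilde t$ is fixed. Fix a smooth function $\chi$ supported in $(-R,R)$ and equal to $1$ on $[-R/2,R/2]$. For each multiple $\omega$ of $2\pi/R$ in $[m,2m]$, put
\[ \xi_\omega(t)=\int f(\tfrac12+\ell_0-i(t+y))\chi(y)e^{-i\omega y}\,dy=\sum_{n=p^l\le Y}\frac{n^{it}\,\widehat\chi(\omega-\log n)}{l\,n^{1/2+\ell_0}}. \]
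The number $N$ of these frequencies is comparable to $b/\log b$, with constants depending only on $\sigma$. By \eqref{close}, the vector $\xi(t)\in\mathbb C^N$ lies in a fixed polydisc of radius $\varepsilon=b^{7-H}$ as $t$ runs over the part. By Esseen's inequality (majorising the polydisc by a product of Fej\'er kernels), the probability of the part is at most
\begin{equation}\label{esseen} (C\varepsilon)^{2N}\int_{\max|\vartheta_\omega|\le1/\varepsilon}\left|\mathbb E_T\exp\Big(i\re\sum_\omega\vartheta_\omega\xi_\omega\Big)\right|d\vartheta. \end{equation}

Let $\Theta(y)=\sum_\omega\vartheta_\omega\widehat\chi(\omega-y)$, so that $|\Theta|\le b^H\le(\log T)^{1/10}$. Lemma~\ref{moments} applies with $\alpha_n=l^{-1}n^{-1/2-\ell_0}\Theta(\log n)$. In the random model, a prime $p\in[e^{m/2},e^{3m}]\subseteq[1,Y]$ contributes a term of mean zero, modulus at most $1$ and variance at least $|\alpha_p|^2/2$. The corresponding factor of the characteristic function has modulus at most $\exp(-|\alpha_p|^2/8)$. The functions $\Theta$ and $\Theta'$ are $O(|\vartheta|)$, and $\Theta$ decays rapidly away from $[m,2m]$. Since $\chi=1$ on a full period of $\sum\vartheta_\omega e^{-i\omega y}$, Plancherel's theorem gives $\int|\Theta|^2\gtrsim|\vartheta|^2$. By the prime number theorem with its classical error term,
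\[ \sum_{e^{m/2}\le p\le e^{3m}}|\alpha_p|^2\ge e^{-6m\ell_0}\sum_{e^{m/2}\le p\le e^{3m}}\frac{|\Theta(\log p)|^2}p\gtrsim\frac{b^{-3H/5}|\vartheta|^2}m. \]
Hence \eqref{esseen} is at most
\[ \left(C\varepsilon^2b^{3H/5}m\right)^N+C^Ne^{-\sqrt{\log T}}\le b^{-HN}+2^{-12b}. \]
Since $N\log b\gtrsim b$, this is at most $2^{-11b}$ once $H$ is large in terms of $\sigma$. \end{proof}

\begin{proof}[Proof of Theorem~\ref{local}] Let $c=1/(20H)$ and $b_1=\lfloor(\log T)^{1/(10H)}\rfloor$, so that $2^{-b_1}=o(\delta)$. Let $\Phi_r$ be the indicator of the disc of radius $r$ about $0$, divided by $\pi r^2$. Translating $\Phi_\delta$ by $v$ changes it by $O(|v|/\delta)$ in $L^1$. By \eqref{GS} and the remark following it, it therefore suffices to prove that $\mu_T*\Phi_\delta\to\varrho_\sigma$ in $L^1$, where $\mu_T$ is the law of $f(\sigma+it)$ under $\mathbb P_T$.

Let $\eta>0$, and take $B$ from Lemma~\ref{good}. Let $y$ be a real random variable independent of $t$, with a smooth density supported so close to $0$, in terms of $B$, that $x_t(y)\in(1/4,3/4)$ for all $t\in\mathcal T$. The law of $\gamma_t(y)$ differs from $\mu_T$ by $O(1/T)$ in total variation. Apart from a measure of mass less than $\eta$, it is a sum over the $O_B(1)$ classes. In the coordinates \eqref{coords}, the contribution $\mu$ of a class $\mathcal C$ is given by
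\[ \int h\,d\mu=\mathbb E_T\left[1_{\mathcal C}(t)\int_0^1h(x,g_t(x))w_t(x)\,dx\right], \]
where $w_t$ is supported in $[1/4,3/4]$, and $w_t$ and $w_t'$ are $O_B(1)$.

Let $\varphi$ be a real even Schwartz function on $\mathbb R$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\mu_b$ be the density obtained by convolving $\mu$ with $2^b\varphi(2^b\,\cdot\,)$ in the second variable. By duality,
\[ \|\mu_b-\mu_{b-1}\|_1=2\|\varphi\|_1\int h\,d\mu \]
for some test function $h$ of frequency $2^b$. By Lemma~\ref{many}, Theorem~\ref{curves} applies to the image of $\mathbb P_T|_{\mathcal C\cap\mathcal T_b}$ under $t\mapsto g_t$. With \eqref{Tb}, this gives
\[ \|\mu_b-\mu_{b-1}\|_1=O_B(b^{-2}),\qquad b_0<b\le b_1, \]
for any $b_0$ which is large enough in terms of $B$. Summing over $b$,
\[ \|(\mu-\mu_{b_0})*\Phi_\delta\|_1=O_B\left(b_0^{-1}+2^{-b_1}\delta^{-1}\right), \]
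where the convolution is taken in the original coordinates. Also $\|\nabla\mu_{b_0}\|_1=O_B(2^{b_0})$, since $g_t'$ and $w_t'$ are bounded.

Fix $b_0$ large in terms of $\eta$ and $B$, and sum over the classes. For all large $T$, the function $u_T=\mu_T*\Phi_\delta$ is then within $2\eta$ in $L^1$ of a function whose gradient has $L^1$ norm at most $C(\eta)$. Hence, for every $r>0$,
\[ \limsup_{T\to\infty}\|u_T-u_T*\Phi_r\|_1\le4\eta+C(\eta)r. \]
Since $\delta\to0$, the Bohr--Jessen theorem shows that $u_T\,da\to\varrho_\sigma\,da$ weakly. So $u_T*\Phi_r\to\varrho_\sigma*\Phi_r$ pointwise, and in $L^1$ by Scheff\'e's lemma. Letting $r\to0$ gives $\limsup\|u_T-\varrho_\sigma\|_1\le4\eta$, and $\eta$ was arbitrary. \end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}] Take $\delta=\exp(-(\log T)^c)$ in Theorem~\ref{local}, and let $E_T$ be the set of $w\in\mathbb C$ such that $|\log\zeta(\sigma+it)-w|<\delta$ has no solution in $[T,2T]$. Then $\int_{E_T}\varrho_\sigma\to0$. Since $\varrho_\sigma$ is continuous and positive, the part of $E_T$ in any fixed compact set has area $o(1)$. The exponential map is Lipschitz on compact sets, and any disc is contained in the image of a compact set, apart from an arbitrarily small neighbourhood of $0$. This proves the second assertion, with $c/2$ in place of $c$. It follows that for each $T_0$, the set of $a$ for which \eqref{approx} has no solution $t\ge T_0$ is null, which is the first assertion. \end{proof}

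\appendix
\section{Local smoothing}

The following is the special case of the local smoothing estimate of Chen, Guo and Yang in which the curve is the model example of their normal form (II).

\begin{theorem}[{\cite[Proposition~5.2]{CGY}}]\label{CGYthm} Let $N\ge3$, and for $v\in\mathbb R^{N-1}$ let
\[ \gamma(\theta;v)=\sum_{i=1}^{N-1}v_i\frac{\theta^i}{i!}+\frac{\theta^{N+1}}{(N+1)!}. \]
Let $\chi$ be a smooth bump function supported in a sufficiently small neighbourhood of the origin in $\mathbb R\times\mathbb R^{N-1}$, and put
\[ \mathcal AF(x,y;v)=\int F(x-\theta,y-\gamma(\theta;v))\chi(\theta;v)\,d\theta. \]
There exists $p_N<\infty$ such that for all $p>p_N$, $\varepsilon>0$ and $k\ge1$,
\[ \|\mathcal AP_kF\|_{L^p(\mathbb R^2\times\mathbb R^{N-1})}\lesssim_{N,p,\varepsilon,\chi}2^{-Nk/p+\varepsilon k}\|F\|_{L^p(\mathbb R^2)}, \]
where $P_k$ is the Littlewood--Paley projection to frequencies of size $2^k$. \end{theorem}

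It is used in the following form, in which a polynomial is identified with its coefficient vector.

\begin{lemma}\label{LS} For each $N\ge3$ there exists $p<\infty$ such that, for every test function $h$ of frequency $\lambda\ge1$,
\[ \int_{[-3,3]^{N+1}}\left|\int_0^1h(u,P(u))\,du\right|^pdP\lesssim_N\lambda^{-(N-1)}. \] \end{lemma}
\begin{proof} Take $\chi=1$ near the origin, and fix $p>\max\{p_N,2\}$. By rescaling both variables of $h$ by constants, it suffices to prove the bound with $u\in[0,\varepsilon_0]$ and with $P$ in a small neighbourhood of $0$, where $\varepsilon_0=\varepsilon_0(N)$ is small. Let $q(u)=(-u)^{N+1}/(N+1)!$, let $\chi_1\in C_c^\infty(\mathbb R)$ equal $1$ on $[-1,1]$, and put
\[ F(u,y)=1_{[0,\varepsilon_0]}(u)\,h(u,y+q(u))\,\chi_1(y). \]
For $(x,y,v)$ near the origin,
\[ \mathcal AF(x,y;v)=\int_0^{\varepsilon_0}h(u,P(u))\,du,\qquad P(u)=y-\gamma(x-u;v)+q(u). \]
Here $P$ has degree at most $N$. The map $(x,y,v)\mapsto P$ fixes the origin and is a local diffeomorphism there, since its linear part is $y-\sum_iv_i(-u)^i/i!-x(-u)^N/N!$. Moreover $\|F\|_p\lesssim1$, and a smooth projection of $F$ to frequencies below $\lambda/10$ has $L^p$ norm smaller than any fixed power of $\lambda^{-1}$. Summing Theorem~\ref{CGYthm} over the remaining frequencies, with $\varepsilon=1/p$, proves the lemma. \end{proof}

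\begin{thebibliography}{99}

\bibitem{BC}
Bohr,~H., Courant,~R.: Neue Anwendungen der Theorie der Diophantischen Approximationen auf die Riemannsche Zetafunktion.
\newblock J.~Reine Angew.~Math. \textbf{144}, 249--274 (1914)

\bibitem{BJ}
Bohr,~H., Jessen,~B.: \"Uber die Werteverteilung der Riemannschen Zetafunktion, I, II.
\newblock Acta Math. \textbf{54}, 1--35 (1930); \textbf{58}, 1--55 (1932)

\bibitem{BorJ}
Borchsenius,~V., Jessen,~B.: Mean motions and values of the Riemann zeta function.
\newblock Acta Math. \textbf{80}, 97--166 (1948)

\bibitem{CGY}
Chen,~M., Guo,~S., Yang,~T.: A multi-parameter cinematic curvature.
\newblock arXiv:2306.01606

\bibitem{ESZ}
Ellenberg,~J.~S., Solymosi,~J., Zahl,~J.: New bounds on curve tangencies and orthogonalities.
\newblock Discrete Analysis (2016)

\bibitem{GGW}
Gan,~S., Guo,~S., Wang,~H.: A restricted projection problem for fractal sets in $\mathbb R^n$.
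\newblock arXiv:2211.09508

\bibitem{GIOW}
Guth,~L., Iosevich,~A., Ou,~Y., Wang,~H.: On Falconer's distance set problem in the plane.
\newblock Invent.~Math. \textbf{219}, 779--830 (2020)

\bibitem{HM}
Harman,~G., Matsumoto,~K.: Discrepancy estimates for the value-distribution of the Riemann zeta-function, IV.
\newblock J.~London Math.~Soc. (2) \textbf{50}, 17--24 (1994)

\bibitem{harris}
Harris,~T.~L.~J.: Length of sets under restricted families of projections onto lines.
\newblock arXiv preprint (2022)

\bibitem{JW}
Jessen,~B., Wintner,~A.: Distribution functions and the Riemann zeta function.
\newblock Trans.~Amer.~Math.~Soc. \textbf{38}, 48--88 (1935)

\bibitem{LLR}
Lamzouri,~Y., Lester,~S., Radziwi\l\l,~M.: Discrepancy bounds for the distribution of the Riemann zeta-function and applications.
\newblock J.~Anal.~Math. \textbf{139}, 453--494 (2019). Numbering as in arXiv:1402.6682

\bibitem{polya}
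P\'olya,~G.: On the mean-value theorem corresponding to a given linear homogeneous differential equation.
\newblock Trans.~Amer.~Math.~Soc. \textbf{24}, 312--324 (1922)

\bibitem{VP}
Voorhoeve,~M., van der Poorten,~A.~J.: Wronskian determinants and the zeros of certain functions.
\newblock Indag.~Math. \textbf{37}, 417--424 (1975)

\bibitem{voronin}
Voronin,~S.~M.: On $\Omega$-theorems in the theory of the Riemann zeta-function.
\newblock Izv.~Akad.~Nauk SSSR Ser.~Mat. \textbf{52}, 424--436 (1988)

\bibitem{wolff}
Wolff,~T.: Local smoothing type estimates on $L^p$ for large $p$.
\newblock Geom.~Funct.~Anal. \textbf{10}, 1237--1288 (2000)

\bibitem{zahl}
Zahl,~J.: On maximal functions associated to families of curves in the plane.
\newblock arXiv:2307.05894

\end{thebibliography}
\end{document}
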